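# One swap suffices: streaming submodular maximization under adversarial injections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Kale, Rohwedder and Svensson proved that monotone submodular maximization under a cardinality constraint $k$ has a $0.55$-approximation in the adversarial-injections streaming model, storing a number of elements independent of the stream length. We give a short, self-contained proof with ratio $7/12-\varepsilon$ for every $k$. It consists of swapping two optimal elements and telescoping a product. A separate section uses the same principle to obtain ratio $1-1/e-o(1)$ as $k\to\infty$, with $\mathrm{poly}(k)$ memory.

## 1. Introduction

### The problem

Let $f:2^E\to\mathbb R_{\ge0}$ be monotone and submodular, given by a value oracle. Write $S+e=S\cup\{e\}$ and $f(e\mid S)=f(S+e)-f(S)$.

An adversary labels each element of $E$ as *good* or *noise* and arranges $E$ in a stream. The good elements are then permuted uniformly at random among their positions. The algorithm reads the stream once, without the labels, and outputs a set of at most $k$ elements. It is an $\alpha$-approximation if the expected value of its output is at least $\alpha\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the largest value of a set of at most $k$ good elements.

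### Previous results

With memory independent of $n=|E|$ and $k$ large, the optimal ratio is $1/2$ in adversarial order [3, 4]. It is $1-1/e$ in random order [5, 6, 7], which is the case with no noise.

Garg, Kale, Rohwedder and Svensson [1] introduced adversarial injections. Their main result [1, Theorem 2] is a $0.55$-approximation that stores $(O(k))^k$ elements in a tree. Their proof selects a leaf by a two-case rule with a tuned threshold. An induction over modified instances then gives a two-parameter recurrence involving a minimum of three terms. They bound this recurrence by computer for $k\le1000$, and by several pages of estimates for larger $k$.

Woodruff et al. [2, §7.4] let the threshold depend on the state of the recurrence. This raises the constant to $2-\sqrt2\approx0.586$, the best previous ratio I know of. It is asked in [1] whether $1-1/e$ is attainable, and whether $\mathrm{poly}(k)$ memory suffices to beat $1/2$ significantly.

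### What is new

The main contribution is a short proof of the following theorem.

**Theorem 1.** *For every $k\ge1$ and $\varepsilon\in(0,1)$ there is a deterministic one-pass $\frac7{12}(1-\varepsilon)$-approximation under adversarial injections that stores $(O(k/\varepsilon))^k$ elements.*

Taking $\varepsilon=1/20$ gives ratio $133/240>0.55$. This is [1, Theorem 2] with the same memory bound.

The algorithm is essentially that of [1], written without the tree. The solution we analyze is the warm-up solution of [1, §3.3], for which the general guarantee proved there is $1/2$. The new step, Lemma 3, shows that this solution already achieves $7/12$. The two-case selection rule, the tuned threshold, the induction over instances, the two-parameter recurrence and the computer check all disappear. Section 2 is the entire proof, including rounding and the treatment of unknown $\mathrm{OPT}$, and it uses no outside result.

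The constant $7/12\approx0.583$ is slightly below that of [2]. For large $k$, a second argument reaches the optimal constant.

**Theorem 2.** *Suppose that $k\ge2$ and, as in [1], that there are at least $k$ good elements. There is a randomized one-pass $(1-1/e-4k^{-1/3})$-approximation under adversarial injections that stores $O(k^4\log k)$ elements and takes $\mathrm{poly}(k)$ time per element.*

This answers both questions of [1] for large $k$ and is, to my knowledge, new. It is not needed for Theorem 1.

Both proofs use the principle that an element which is not chosen leaves no trace. This principle is familiar from distributed [8, 9] and random-order [5, 6] submodular maximization.

### Conventions

Subtracting $f(\emptyset)$, we may assume $f(\emptyset)=0$. We may also assume $\mathrm{OPT}>0$.

Fix an optimal set $O$ of good elements, of size $r=\min\{k,\text{number of good elements}\}$. Condition on the positions of all elements outside $O$. Then $O$ occupies fixed positions $p_1<\dots<p_r$ in uniformly random order. Let $o_i$ be the element at position $p_i$.

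## 2. Proof of Theorem 1

### 2.1 The algorithm

Let $L=\lceil 2k/\varepsilon\rceil$. For a scale $\eta>0$, procedure $A(\eta)$ runs the following rule in parallel for all threshold sequences $(\tau_1,\dots,\tau_k)\in\{0,\eta,\dots,L\eta\}^k$:

> Start with $S=\emptyset$. Add the arriving element $e$ to $S$ if $|S|<k$ and $f(e\mid S)\ge\tau_{|S|+1}$.

We guess the scale in the manner of [3]. Let $m$ be the largest singleton value seen so far, including the arriving element. Run $A(\eta)$ from the start of the stream for every $\eta\in\{2^z:z\in\mathbb Z\}$, and abandon it once $\eta<m/L$. At the end, output the best surviving set or the best singleton, whichever is better.

While $\eta>m$, an element passes a threshold exactly when that threshold is $0$. All these procedures are therefore in the same state, which we store once and copy when $m$ grows. So only $O(\log L)$ procedures are stored at any time. Together they hold $O(k(L+1)^k\log L)=(O(k/\varepsilon))^k$ elements.

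The final value $M$ of $m$ does not depend on the order of the stream. If $M\ge\mathrm{OPT}$, the best singleton suffices. Otherwise, fix the smallest surviving scale $\eta$. It is also independent of the order, and it satisfies

$$
M\le L\eta<2\,\mathrm{OPT}. \tag{1}
$$

### 2.2 One good run

Let $\bar f(e\mid S)$ be $f(e\mid S)$ rounded down to a multiple of $\eta$. This quantity is nonnegative, nonincreasing in $S$, and zero for $e\in S$.

Put $S_0=\emptyset$. For $i=1,\dots,r$, let the *window* $W_i$ be the part of the stream strictly after $s_{i-1}$, up to and including $o_i$. The first window starts at the beginning of the stream. Define

$$
\tau_i=\max_{e\in W_i}\bar f(e\mid S_{i-1}),\qquad
s_i=\text{the first maximizer in }W_i,\qquad
S_i=S_{i-1}+s_i .
$$

Since $s_{i-1}$ arrives no later than $o_{i-1}$, we always have $o_i\in W_i$.

By (1), each $\tau_i$ lies in $\{0,\eta,\dots,L\eta\}$. Also, $s_i$ is the first element $e$ after $s_{i-1}$ with $f(e\mid S_{i-1})\ge\tau_i$. Hence a run whose thresholds begin with $\tau_1,\dots,\tau_r$ selects $s_1,\dots,s_r$. The output therefore has value at least $f(S_r)$.

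### 2.3 The swap

**Lemma 3.** *For all $i,j\in\{1,\dots,r\}$,*

$$
\mathbb E\,\bar f(o_j\mid S_{i-1})\le
\begin{cases}
\mathbb E\,\tau_i & \text{if } j\ge i,\\[2pt]
\tfrac12(\mathbb E\,\tau_j+\mathbb E\,\tau_i) & \text{if } j<i.
\end{cases}
$$

*Proof.* Swap $o_i$ and $o_j$, and mark the quantities of the resulting stream with primes. The two streams have the same distribution. Put $x=\bar f(o_j\mid S_{i-1})$ and $x'=\bar f(o'_j\mid S'_{i-1})$. Since $o_j=o_i'\in W_i'$,

$$
S_{i-1}=S'_{i-1}\quad\Longrightarrow\quad x\le\tau_i'. \tag{2}
$$

If $j\ge i$, the swap does not affect the first $i-1$ steps, so (2) gives the claim.

Now let $j<i$. It suffices to prove, for every order of $O$, that

$$
x+x'\le\tfrac12\,(\tau_j+\tau_j'+\tau_i+\tau_i'). \tag{3}
$$

By submodularity, $x\le\bar f(o_j\mid S_{j-1})\le\tau_j$. The first $i-1$ steps look only at positions up to $p_{i-1}$, where the two streams differ only at $p_j$. We ask which of the two runs choose position $p_j$ during these steps.

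* **Both do.** Then $x=x'=0$.

* **Exactly one does,** say the primed run. Then $x'=0$. The first $j-1$ steps of the two runs agree and $s_j\ne o_j$, so $s_j$ is also a candidate in $W_j'$. Thus $x\le\tau_j\le\tau_j'$, which gives (3).

* **Neither does.** Then the runs agree for $i-1$ steps, by induction: at each step their windows cover the same positions, and both choose the first maximizer outside position $p_j$. So (2) applies, and $x\le\frac12(\tau_j+\tau_i')$. Symmetrically, $x'\le\frac12(\tau_j'+\tau_i)$. Adding gives (3). $\square$

### 2.4 Summing up

Let $a_i=\mathbb E f(S_i)$, so that $\mathbb E\,\tau_i\le a_i-a_{i-1}$. Let $V=\mathrm{OPT}-k\eta$. By (1), $V\ge(1-\varepsilon)\mathrm{OPT}$. Monotonicity and submodularity give

$$
V\le f(S_{i-1})+\sum_{j=1}^r\bar f(o_j\mid S_{i-1}).
$$

Take expectations and apply Lemma 3. The terms $\frac12\mathbb E\,\tau_j$ with $j<i$ sum to at most $\frac12a_{i-1}$. The coefficient of $\mathbb E\,\tau_i$ is $\frac{i-1}2+(r-i+1)$. Hence

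$$
V\le\frac32\,a_{i-1}+\frac{2r-i+1}{2}\,(a_i-a_{i-1}).
$$

In terms of the nonincreasing sequence $u_i=\frac23V-a_i$, this says

$$
u_i\le\Bigl(1-\frac3{2r-i+1}\Bigr)u_{i-1}.
$$

If $u_r\le0$, then $a_r\ge\frac23V$ and we are done. Otherwise every $u_i$ is positive, and the inequality $1-3/t\le(1-1/t)^3$ yields

$$
u_r\le u_0\prod_{t=r+1}^{2r}\Bigl(\frac{t-1}{t}\Bigr)^3=\frac{u_0}8 .
$$

Therefore $a_r\ge\frac78\cdot\frac23V\ge\frac7{12}(1-\varepsilon)\mathrm{OPT}$. This proves Theorem 1. $\blacksquare$

## 3. An extension: proof of Theorem 2

Here $r=k$. Following the random-order algorithm of [6], which builds on [5], we keep one solution of each size and a pool of previously used elements. We also ignore, or *mute*, a few elements at random. An unused optimal element can trade places with any muted one without affecting the run. This removes the loss in the second case of Lemma 3.

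### 3.1 The algorithm

Let $q=k^{-1/3}$ and $L=2k^2$. Mute each element independently with probability $q$. Procedure $B(\eta)$ keeps a pool $P$ and sets $T_0,\dots,T_k\subseteq P$, all initially empty. When an unmuted element $e$ arrives, it does the following.

> While some $h\in\{1,\dots,k\}$ and $x\in P+e$ satisfy $f(T_{h-1}+x)>f(T_h)+\eta$, take such a pair with $h$ largest, set $T_h\leftarrow T_{h-1}+x$, and put $x$ in $P$.

Ties are broken by a fixed order on the elements. We always have $|T_h|\le h$, and $f(T_h)$ never decreases. Between arrivals, no pair with $x\in P$ qualifies. Hence **an element that does not enter $P$ leaves the state unchanged.**

Handle the scales and the output as in §2.1; the state of $B(\eta)$ is empty while $\eta>m$. For a surviving scale, $f(T_h)\le km\le kL\eta$, so each $T_h$ is updated at most $kL$ times and $|P|\le k^2L$. This gives the stated memory and time bounds. As before, we may fix a surviving scale satisfying (1), so that $k\eta\le\mathrm{OPT}/k$.

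### 3.2 Progress at one optimal element

Fix $i$ and put $t=k-i+1$. Let $P$ be the pool and $T$ the set $T_{i-1}$ just before position $p_i$. Let $\mu=\max_{x\in P}f(x\mid T)$, with $\mu=0$ if $P$ is empty.

Fix an ordering of $O$ that does not depend on the stream, and let $O_{<o}$ be the set of predecessors of $o$. Define

$$
v(o)=f(o\mid O_{<o}),\qquad y(o)=\max\{0,\ f(o\mid T\cup O_{<o})-\mu\}.
$$

Then $\sum_{o\in O}v(o)=\mathrm{OPT}$ and $0\le y(o)\le v(o)$. Also $y(o)=0$ if $o\in P$. Adding the elements of $O$ to $T$ one at a time gives

$$
\mathrm{OPT}\le f(T)+k\mu+\sum_{o\in O}y(o). \tag{4}
$$

Just after position $p_i$, we have $f(T_i)\ge f(T+x)-\eta$ for every $x\in P$, since this already held before $p_i$. It also holds for $x=o_i$ if $o_i$ is unmuted, because the loop can neither stop nor change $T_{i-1}$ while the pair $(i,o_i)$ qualifies. So at that time

$$
f(T_i)\ge f(T)+\mu+\mathbf 1[o_i\text{ unmuted}]\,y(o_i)-\eta. \tag{5}
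$$

The next lemma says that $o_i$ is nearly as useful as a fresh uniform sample from $O$.

**Lemma 4.** $\displaystyle\ \mathbb E\,y(o_i)\ge\frac1k\Bigl(\sum_{o\in O}\mathbb E\,y(o)-\frac{\mathrm{OPT}}{\sqrt{qt}}\Bigr).$

*Proof.* Fix $o\in O$. Let $F$ be the event that $o$ is at position $p_i$ or later. Let $y^*\in[0,v(o)]$ be the value that $y(o)$ would take if $o$ were muted. On $F$ we have $y(o)=y^*$. In every case $y(o)\le y^*$: either $o\in P$ and $y(o)=0$, or $o$ has not affected the state.

Let $Z$ consist of $o$ and the muted elements of $O$. Let $\rho$ be the fraction of the elements of $Z$ at position $p_i$ or later. Condition on the set of muted elements and on the positions of all elements outside $Z$. This determines $y^*$ and $\rho$, and leaves $o$ uniformly distributed over the positions of $Z$. Therefore

$$
\mathbb E[y(o)\mathbf 1_F]=\mathbb E[y^*\rho]\ge\frac tk\,\mathbb E\,y(o)-v(o)\,\mathbb E\Bigl|\rho-\frac tk\Bigr|. \tag{6}
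$$

Given $Z$ alone, its positions form a uniformly random $|Z|$-subset of $\{p_1,\dots,p_k\}$. So $\rho$ has conditional mean $t/k$ and conditional variance at most $t/(k|Z|)$. Since $|Z|-1$ is binomial with parameters $k-1$ and $q$,

$$
\mathbb E\frac1{|Z|}=\frac{1-(1-q)^k}{qk}\le\frac1{qk}.
$$

By Cauchy–Schwarz, $\mathbb E|\rho-t/k|\le\frac1k\sqrt{t/q}$.

Finally, the history before $p_i$ determines $y(o)$ and $F$. Given that history, $o_i$ is uniform among the $t$ remaining elements of $O$. With (6), this gives

$$
\mathbb E\bigl[y(o)\mathbf 1[o_i=o]\bigr]=\frac1t\,\mathbb E[y(o)\mathbf 1_F]\ge\frac1k\Bigl(\mathbb E\,y(o)-\frac{v(o)}{\sqrt{qt}}\Bigr).
$$

Sum over $o\in O$. $\square$

### 3.3 Summing up

Let $b_i$ be the expected value of $f(T_i)$ just after position $p_i$, and let $b_0=0$. In the notation of §3.2, $\mathbb E f(T)\ge b_{i-1}$. Whether $o_i$ is muted is independent of $y(o_i)$. Hence (5), Lemma 4 and (4) give

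$$
\mathrm{OPT}-b_i\le\Bigl(1-\frac{1-q}k\Bigr)(\mathrm{OPT}-b_{i-1})+\frac{\mathrm{OPT}}{k\sqrt{q(k-i+1)}}+\eta .
$$

Iterate this inequality, using $\sum_{t=1}^kt^{-1/2}\le2\sqrt k$ and $e^{q-1}\le1/e+q$. We obtain

$$
1-\frac{b_k}{\mathrm{OPT}}\le\frac1e+q+\frac2{\sqrt{qk}}+\frac1k\le\frac1e+4k^{-1/3}.
$$

This proves Theorem 2. $\blacksquare$
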